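\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\etal}{et al.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{invariant*}{Invariant}

\title{Staircases, Caterpillars, and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{planar L-shaped drawing} of a tree places the vertices on distinct points of a given set and draws the edges, without crossings, as orthogonal paths with one bend. If the tree is \emph{ordered}, then the drawing must also respect a given cyclic order of the edges at every vertex. How many points, no two on a horizontal or vertical line, guarantee a drawing of every $n$-vertex tree of maximum degree 4? For ordered trees the Erd\H{o}s--Szekeres theorem gives the upper bound $O(n^2)$, and it was asked whether $O(n)$ points suffice at least for ordered caterpillars. In this paper we show that the quadratic bound is optimal, even for caterpillars. More precisely, for ordered caterpillars in which at most $k$ vertices have two leaves on the same side of the spine, the worst-case number of points is $\Theta((k+1)n)$. The case $k=0$ is the known linear bound for top-view caterpillars.

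For unordered trees we give a new drawing algorithm. It draws every $n$-vertex tree of maximum degree 4 on any set of $O(n^{1.45})$ points, where the best previous bound was $O(n^{1.55})$.
\end{abstract}

\section{Introduction}

An \emph{L-shaped edge} is a path made of one horizontal and one vertical segment. A \emph{planar L-shaped drawing}, or just a \emph{drawing}, of a tree $T$ on a point set $P$ maps the vertices of $T$ to distinct points of $P$, and its edges to L-shaped edges that meet only in common endpoints. The edges at a vertex use distinct \emph{ports}: left, right, top and bottom. All trees in this paper therefore have maximum degree at most 4. All point sets are in \emph{general orthogonal position}, that is, their $x$-coordinates are distinct and so are their $y$-coordinates. In an \emph{ordered} tree the clockwise order of the edges around every vertex is given, and a drawing has to respect it. For an ordered or unordered tree $T$, let $N(T)$ be the least $N$ such that $T$ has a drawing on every set of $N$ points.

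Di Giacomo \etal~\cite{Giacomo2013} started the study of this number and proved that $N(T)\leqslant (n-1)^2+1$ for unordered $n$-vertex trees. Their argument extends to ordered trees (Proposition~\ref{diagonal-prop} below). Call a set of points an \emph{ascent} if its $y$-coordinates increase from left to right, a \emph{descent} if they decrease, and a \emph{monotone chain} in either case. Every $n$-vertex tree can be drawn on a monotone chain of $n$ points, and the following theorem~\cite{Erdos1935} supplies such a chain.

\begin{theorem}[Erd\H{o}s and Szekeres, 1935]
\label{ES-thr}
A point set with no ascent of $a+1$ points and no descent of $b+1$ points has at most $ab$ points.
\end{theorem}

This argument discards almost all of the points, and later work has aimed at doing better. For unordered trees, Aichholzer \etal~\cite{Aichholzer2016} reduced the bound to $O(n^{1.585})$, and Biedl \etal~\cite{Biedl2017} reduced it to $O(n^{1.55})$. For perfect ternary trees the best known bound is $O(n^{1.465})$; see~\cite{Biedl2017}.

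For ordered trees, progress has been confined to special caterpillars. A \emph{caterpillar} is a tree with a path $v_0,v_1,\dots,v_{m+1}$, its \emph{spine}, that joins two leaves and contains all vertices that are not leaves. It is \emph{full} if $v_1,\dots,v_m$ have degree 4; then it has $n=3m+2$ vertices. In an ordered caterpillar we call $v_i$ a \emph{turn} if it has two leaves on the same side of the spine. A \emph{top-view caterpillar} is a full ordered caterpillar without turns. Unordered caterpillars can be drawn on any $3n-2$ points~\cite{Giacomo2013}. Biedl \etal~\cite{Biedl2017} showed that $O(n\log n)$ points suffice for top-view caterpillars, and raised the following question.

\begin{question}
\label{main-question}
Is there a constant $c$ such that $N(T)\leqslant cn$ for every ordered caterpillar $T$ with $n$ vertices?
\end{question}

Biedl, Biniaz, Cummings, Lubiw, Manea, Nowotka and Shallit~\cite{Biedl2018} gave a positive answer for top-view caterpillars, with the bound $\frac{25}{3}(n+4)$. They replaced the monotone chain by a \emph{rollercoaster}, a subsequence whose maximal monotone runs all have at least three points, and proved that there is always one of linear length. The published lower bounds show only that $n$ points can be too few. There is such an example with an ordered caterpillar on 14 vertices in~\cite{Biedl2017}. M\"utze and Scheucher~\cite{Muetze2020} found an infinite family of ordered examples, as well as small unordered ones.

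\subsection{Our Contributions}

In Section~\ref{staircase-section} we answer Question~\ref{main-question} in the negative: some ordered caterpillars require $\Omega(n^2)$ points.\footnote{The $O(n\log n)$ bound of~\cite{Biedl2017} is sometimes quoted for all ordered caterpillars. It is proved there for top-view caterpillars only.} This determines the worst case for ordered trees up to a constant factor, and shows that no method can improve asymptotically on drawing the whole tree on one monotone chain. More generally, we construct caterpillars with at most $k$ turns that require $\Omega(kn)$ points.

In Section~\ref{caterpillar-section} we prove a matching upper bound: $(6k+8)n+11$ points suffice for every full ordered caterpillar with $k$ turns. Hence the worst case is $\Theta((k+1)n)$ over the entire range from top-view caterpillars to arbitrary ones.

In Section~\ref{tree-section} we turn to unordered trees. We lower the exponent from $1.55$ to $\log_2(1+\sqrt3)<1.45$, which is also below the previous exponent for perfect ternary trees. For those trees we obtain $O(n^{1.427})$. We do not determine the optimal exponent for unordered trees.

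\section{Staircases}
\label{staircase-section}

In this section we prove the lower bounds. The \emph{staircase} $P_{a,b}$ is the union of the $a$ \emph{blocks}
\[
B_i=\bigl\{\,((i-1)b+j,\ (a-i)b+j) : 1\leqslant j\leqslant b\,\bigr\},\qquad 1\leqslant i\leqslant a.
\]
Every block is an ascent of $b$ points, and $B_{i+1}$ lies below and to the right of $B_i$; see Figure~\ref{staircase-fig}. This is the usual extremal example for Theorem~\ref{ES-thr}, and the examples in \cite{Biedl2017,Muetze2020} also use point sets of this kind. The \emph{square} of a block is its bounding box enlarged by $\frac12$ on every side.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.42]
\foreach \s in {0,14}{
  \begin{scope}[shift={(\s,0)}]
  \draw[gray,dashed] (0.5,6.5) rectangle (3.5,9.5);
  \draw[gray,dashed] (3.5,3.5) rectangle (6.5,6.5);
  \draw[gray,dashed] (6.5,0.5) rectangle (9.5,3.5);
  \foreach \x/\y in {1/7,2/8,3/9,4/4,5/5,6/6,7/1,8/2,9/3}
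    {\fill (\x,\y) circle (0.16);}
  \end{scope}}
\draw[thick] (2,8)--(5,8)--(5,5)--(8,5)--(8,2);
\draw[thick] (16,8)--(18,8)--(18,4)--(20,4)--(20,6)--(19,6)--(19,5);
\node at (5,-0.8) {(a)};
\node at (19,-0.8) {(b)};
\end{tikzpicture}
\caption{Two paths on $P_{3,3}$ that start horizontally in $B_1$ and turn left at every inner vertex. (a)~With one vertex in $B_2$, the path moves on to a later block. (b)~With two consecutive vertices in $B_2$, it spirals inward.}
\label{staircase-fig}
\end{figure}

Consider a drawing of a full ordered caterpillar, and direct the spine from $v_0$ to $v_{m+1}$. Each of $v_1,\dots,v_m$ uses all four ports. Therefore the spine turns left, goes straight, or turns right at $v_i$ according to whether the outgoing edge is the first, second, or third edge clockwise after the incoming one. We record this in a \emph{word} of length $m$ over $\{\Lt,\St,\Rt\}$, and set $\tau_i=+1$, $0$, $-1$ in the three cases. The word depends only on the ordered caterpillar, and every word occurs. The turns are the vertices with letter $\Lt$ or $\Rt$; we call those with letter $\St$ \emph{straight}.

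The \emph{sign} $\sigma_i$ of the edge $e_i=(v_i,v_{i+1})$ is $+1$ if $e_i$ starts horizontally, and $-1$ if it starts vertically. Since every edge has exactly one bend,
\begin{equation}
\label{sign-eq}
\sigma_i=\sigma_{i-1}\ \text{ if $v_i$ is a turn,}\qquad
\sigma_i=-\sigma_{i-1}\ \text{ if $v_i$ is straight.}
\end{equation}

\subsection{An Answer to Question~\ref{main-question}}

\begin{theorem}
\label{lower-thr}
Let $4\leqslant k\leqslant m$. There is a full ordered caterpillar with $3m+2$ vertices and at most $k$ turns that has no drawing on the staircase $P_{a,b}$ with $a=\lfloor k/4\rfloor$ and $b=\lfloor m/4\rfloor$.
\end{theorem}

The idea is that inside a block the direction of every bend is forced. If these bends and the turns of the spine have the same direction, then the spine spirals and cannot leave the block. We make this precise by counting right angles, as is customary for orthogonal drawings~\cite{Tamassia1987}. For a directed orthogonal path $\gamma$, let $\rot(\gamma)$ be the number of corners at which $\gamma$ goes left minus the number at which it goes right.

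\begin{lemma}
\label{chord-lemma}
Let $\gamma$ be a simple orthogonal path whose two endpoints are on the boundary of an axis-parallel square, and which otherwise lies in the interior of the square. Then $\rot(\gamma)\leqslant 2$.
\end{lemma}

\begin{proof}
Continue from the last point of $\gamma$ counterclockwise along the boundary to the first point of $\gamma$. This gives a simple orthogonal polygon that is traversed counterclockwise, so it has four more left corners than right corners. The two endpoints of $\gamma$ are left corners of this polygon, and so are all corners of the square that we passed.
\end{proof}

Consider a drawing of a full ordered caterpillar on a staircase. A \emph{visit} is a maximal subpath of the spine whose vertices lie in one block. It is \emph{inner} if it contains neither $v_0$ nor $v_{m+1}$. An edge between two blocks has its bend outside their squares. Thus, if we extend an inner visit along the spine in both directions until it reaches the boundary of its square, then we add one straight segment at each end. We call the result the \emph{trace} of the visit. Lemma~\ref{chord-lemma} applies to every trace.

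We call the drawing \emph{positive} if all spine edges that are incident to a turn have sign $+1$.

\begin{lemma}
\label{visit-lemma}
In a positive drawing on a staircase, every inner visit contains at most one vertex with letter $\Lt$.
\end{lemma}

\begin{proof}
Let $v_p,\dots,v_q$ be the visit, let $\gamma$ be its trace, and let $\lambda$ be its number of vertices with letter $\Lt$. The block is an ascent. So an edge of sign $+1$ inside the block goes east and then north, or west and then south; in both cases it bends to the left. Similarly, an edge of sign $-1$ inside the block bends to the right. Hence
\[
\rot(\gamma)=\sum_{i=p}^{q}\tau_i+\sum_{i=p}^{q-1}\sigma_i
=\sum_{i=p}^{q}\Bigl(\tau_i+\frac{\sigma_{i-1}+\sigma_i}{2}\Bigr)-\frac{\sigma_{p-1}+\sigma_q}{2}.
\]
By~\eqref{sign-eq} the term in parentheses is 0 for the letter $\St$. Since the drawing is positive, it is 2 for $\Lt$ and 0 for $\Rt$. Therefore
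\begin{equation}
\label{rot-eq}
\rot(\gamma)=2\lambda-\frac{\sigma_{p-1}+\sigma_q}{2}\geqslant 2\lambda-1,
\end{equation}
and Lemma~\ref{chord-lemma} gives $\lambda\leqslant 1$.
\end{proof}

The reflection in the line $y=x$ maps $P_{a,b}$ to itself. Applied to a drawing, it exchanges the letters $\Lt$ and $\Rt$ and reverses all signs. So if the turns are consecutive on the spine, then by~\eqref{sign-eq} either the drawing or its reflection is positive.

\begin{proof}[Proof of Theorem~\ref{lower-thr}]
Take the caterpillar with the word
\[
\St^{\,b-1}\ \Lt^{a+1}\ \Rt^{a+1}\ \St^{\,m-2a-b-1}.
\]
It has $2a+2\leqslant 4a\leqslant k$ turns. Since $2a+2b\leqslant m$, the word ends with at least $b-1$ letters $\St$.

Suppose that this caterpillar has a drawing on $P_{a,b}$. Reflect the drawing, if necessary, to make it positive. Whether or not we reflect, there are $a+1$ consecutive spine vertices $u_1,\dots,u_{a+1}$ with letter $\Lt$. A visit has at most $b$ vertices, and there is no turn among the first $b$ or the last $b$ vertices of the spine. Thus every $u_j$ belongs to an inner visit. By Lemma~\ref{visit-lemma}, $u_j$ and $u_{j+1}$ lie in different blocks.

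The edge $(u_j,u_{j+1})$ starts horizontally. So it either goes east and then south to a later block, or west and then north to an earlier block. In the first case the left turn at $u_{j+1}$ sends the next edge east again, and in the second case it sends the next edge west again. Consequently the indices of the blocks that contain $u_1,\dots,u_{a+1}$ are strictly monotone. This is impossible, because there are only $a$ blocks.
\end{proof}

\subsection{An Extension}

The word in the proof of Theorem~\ref{lower-thr} has long runs of equal letters. These are not needed for a superlinear bound. The next theorem shows that all but a vanishing fraction of the words in $\{\Lt,\Rt\}^m$ require $\Omega(n^{3/2})$ points.

\begin{theorem}
\label{extension-thr}
Let $h\geqslant 16$. If the word of a full ordered caterpillar has at least $h$ letters $\Lt$, at least $h$ letters $\Rt$, and no letter $\St$, then the caterpillar has no drawing on $P_{a,b}$ with $a=\lfloor\sqrt h/2\rfloor$ and $b=\lfloor h/4\rfloor$.
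\end{theorem}

\begin{proof}
Suppose that there is a drawing. After a reflection we may assume that all signs are $+1$. Then every trace enters its square through the top side, coming from an earlier block, or through the bottom side, coming from a later block. By Lemma~\ref{visit-lemma} and~\eqref{rot-eq} there are two kinds of inner visits. A \emph{passing} visit has one letter $\Lt$ and rotation $+1$; its trace runs from top to right or from bottom to left. A \emph{returning} visit has only letters $\Rt$ and rotation $-1$; its trace runs from top to left or from bottom to right.

We claim that at most one returning visit enters a given square through the top. Such a visit arrives at each of its vertices heading south and leaves it heading west. So its trace lies on or above the diagonal of the square that carries the block. Hence the open region that the trace cuts off at the top-left corner contains no point of the block. If there were two such visits, then the one that enters farther left would have its vertices in the region cut off by the other. This proves the claim. By symmetry, at most one returning visit enters through the bottom.

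There are thus at most $2a$ returning visits, and they split the passing visits into at most $2a+1$ sequences of consecutive visits. Along each sequence the block indices are strictly monotone, and they avoid $1$ and $a$. The visits that are not inner have at most $2b$ vertices in total. So the number of letters $\Lt$ is at most $(2a+1)(a-2)+2b<2a^2+2b\leqslant h$, a contradiction.
\end{proof}

\section{Caterpillars}
\label{caterpillar-section}

In this section we show that Theorem~\ref{lower-thr} is tight up to a constant factor for every $k$. We start with the ordered version of a result of Di Giacomo \etal~\cite{Giacomo2013}.

\begin{proposition}
\label{diagonal-prop}
Every ordered tree $T$ with $n$ vertices has a drawing on every monotone chain of $n$ points. Hence $N(T)\leqslant (n-1)^2+1$.
\end{proposition}

\begin{proof}
Root $T$ and place its vertices one at a time on the line $y=x$, parents before children. When a vertex is placed, assign distinct ports to its edges in the given cyclic order, keeping the port at which the edge from its parent arrives. Place a child of $v$ at $v+(\varepsilon,\varepsilon)$ if its edge was assigned the top or right port of $v$, and at $v-(\varepsilon,\varepsilon)$ otherwise. For small $\varepsilon>0$ the L-shaped edge from the assigned port crosses nothing. Finally, increasing homeomorphisms of the two axes move the vertices to any given ascent. A rotation by $90^\circ$ handles descents. The bound on $N(T)$ follows from Theorem~\ref{ES-thr}.
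\end{proof}

\begin{theorem}
\label{upper-thr}
Every full ordered caterpillar with $n$ vertices and $k$ turns has a drawing on every set of $(6k+8)n+11$ points.
\end{theorem}

As in~\cite{Biedl2018}, we draw the spine from left to right on the mid-points of small groups and keep the other points of the groups for leaves. We find the points for the spine by repeatedly deleting those points at which no suitable chain ends. Deletion arguments of this kind appear in~\cite{Biedl2017} and, for rollercoasters, in~\cite{Kim2026}.

\begin{proof}
Let $P$ be the point set. By Proposition~\ref{diagonal-prop} we may assume that $P$ has no monotone chain of $n$ points. Since $n+1=3(m+1)$, we can use vertical lines to cut off
\[
\mu=2k(n-1)+8(m+1)+1
\]
disjoint \emph{slabs} with three points of $P$ each. Let $M_0$ consist of the point of middle height from every slab.

\medskip\noindent{\bf Planning the Spine:}
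Set $\sigma_0=+1$ and define the other signs by~\eqref{sign-eq}. The \emph{owner} of a spine edge is the endpoint at which it is to be vertical: $v_{i+1}$ owns $e_i$ if $\sigma_i=+1$, and $v_i$ owns $e_i$ otherwise. A turn owns exactly one edge, and a straight vertex owns two edges or none. Suppose that we place $v_0,\dots,v_{m+1}$ from left to right and draw the edges with these signs. Call $e_i$ \emph{rising} if $v_{i+1}$ is higher than $v_i$, and \emph{falling} otherwise. All horizontal segments head east. So the spine follows the word if and only if the following conditions hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Two edges owned by the same straight vertex are both rising or both falling.
\item An edge owned by a turn is falling if it enters a vertex with letter $\Lt$ or leaves a vertex with letter $\Rt$, where this vertex is its owner. Otherwise it is rising.
\end{enumerate}

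\noindent{\bf Finding the Points:}
We look for points $p_0,q_0,p_1,q_1,\dots,q_m,p_{m+1}$ of $M_0$, in this order from left to right, such that every triple $p_i,q_i,p_{i+1}$ is monotone and such that placing $v_i$ at $p_i$ satisfies (i) and (ii). Group the spine edges by owner, and number the groups $1,\dots,r$ along the spine. Each group \emph{demands} a chain. If the owner is straight, it demands any monotone chain of five points. If the owner is $v_0$ or $v_{m+1}$, it demands any monotone chain of three points. If the owner is a turn, it demands an ascent or a descent of three points, as prescribed by~(ii). It suffices to find demanded chains such that the rightmost point of each one is the leftmost point of the next.

For $j=1,\dots,r$, let $M_j$ be the set of rightmost points of those chains in $M_{j-1}$ that meet the demand of group $j$. No chain in $M_{j-1}\setminus M_j$ meets this demand. By Theorem~\ref{ES-thr}, this set has at most $16$, $4$, or $2(n-1)$ points in the three cases, respectively. In total we lose at most $8(m+1)+2k(n-1)<\mu$ points, so $M_r$ is not empty. Take a chain in $M_{r-1}$ for group $r$. Its leftmost point lies in $M_{r-1}$, and therefore ends a chain in $M_{r-2}$ for group $r-1$. Continuing backward in this way yields all the chains.

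\medskip\noindent{\bf Attaching the Leaves:}
Draw the spine on $p_0,\dots,p_{m+1}$. For $1\leqslant i\leqslant m$ we must attach a leaf to each of the two free ports of $v_i$.

If the right port is free, then $v_i$ owns $e_i$, and we join this port to a leaf at $q_i$. If the left port is free, then $v_i$ owns $e_{i-1}$, and we join this port to a leaf at $q_{i-1}$. Each point $q_j$ is used only by the owner of $e_j$. The edge to $q_j$ follows the horizontal side of the bounding box of $e_j$ that is not part of $e_j$, and then enters the interior of this box. So these edges create no crossing.

If the top port is free, then we join it to a leaf at the highest point in the slab of $p_i$. The new edge stays in this slab and, apart from its endpoint $p_i$, lies above $p_i$. Every other edge that meets the slab is incident to $v_i$. Within the slab, such an edge either runs at the height of $p_i$, or uses the bottom port and stays below $p_i$. So the new edge crosses nothing. A free bottom port is symmetric.

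The spine follows the word, so we can assign the two leaves of every $v_i$ to its two free ports in a way that respects the given cyclic order.
\end{proof}

For $k=0$ this bound is $8n+11$, slightly below the bound $\frac{25}{3}(n+4)$ of~\cite{Biedl2018}. Together with Section~\ref{staircase-section} we obtain the following tight bounds.

\begin{corollary}
\label{tight-cor}
Let $n\geqslant 14$ and $0\leqslant k\leqslant n$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item The maximum of $N(T)$ over the ordered trees with $n$ vertices is greater than $\lfloor (n-2)/12\rfloor^2$ and at most $(n-1)^2+1$. The same holds for ordered caterpillars.
\item The maximum of $N(T)$ over the ordered caterpillars with $n$ vertices and at most $k$ turns is $\Theta((k+1)n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $m=\lfloor (n-2)/3\rfloor$. For $k\geqslant 4$ apply Theorem~\ref{lower-thr} with $\min\{k,m\}$ in place of $k$, and prolong the spine by at most two edges to reach $n$ vertices. This gives the lower bound in (b), and for $k=m$ the one in (a). For $k\leqslant 3$ we use $N(T)\geqslant n$.

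The upper bound in (a) is Proposition~\ref{diagonal-prop}. For (b), add leaves to every spine vertex of degree 2 or 3 so that it has one leaf on each side. The result is a full caterpillar with the same turns and at most $3n$ vertices, and Theorem~\ref{upper-thr} applies to it.
\end{proof}

\section{Unordered Trees}
\label{tree-section}

In this section the cyclic orders may be chosen freely. We prove the following bound.

\begin{theorem}
\label{unordered-thr}
Let $\alpha=\log_2(1+\sqrt3)<1.45$. Every unordered tree with $n$ vertices and maximum degree at most $4$ has a drawing on every set of at least $\frac{2}{\sqrt3}\,n^{\alpha}$ points.
\end{theorem}

Our starting point is the method of Aichholzer \etal~\cite{Aichholzer2016}, as presented in~\cite{Biedl2017}. It follows a ray from the parent of the root until one side of the ray has enough points for the root and its two smaller subtrees. The points on the other side are lost, so these two subtrees are paid for twice. We draw only a part of the second subtree at this stage. Its remaining pieces are sent downward on parallel rays, and they are paid for only once. A single sweep then serves all of these rays together.

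\subsection{An Algorithm}

Fix the point set $P$. A \emph{box} $Q$ is an open axis-parallel rectangle, and $|Q|$ denotes the number of points of $P$ in it. When we split a box we use a line that avoids $P$. A \emph{ray} of $Q$ is a directed axis-parallel segment that crosses $Q$ from one side to the opposite side and avoids $P\cap Q$.

We root the tree at a leaf, so that every vertex has at most three children. A \emph{subtree} consists of a vertex and all its descendants. For a nonempty rooted tree $T$ we write $X$, $Y$, $Z$ for the subtrees at the children of the root, where $|X|\leqslant|Y|\leqslant|Z|$ and missing subtrees are empty. Any instruction below that concerns an empty subtree is skipped. We define four functions, which are 0 on the empty tree, by
\begin{equation}
\label{def-eq}
\begin{aligned}
s(T)&=f(X)+f(Y)+s(X)+1+s(Z), &\qquad t(T)&=f(X)+s(Y)+1,\\
d(T)&=d(X)+f(Y)+d(Z), & f(T)&=2t(T)-1+d(Y)+f(Z).
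\end{aligned}
\end{equation}

In a \emph{partial drawing} of $T$ in $Q$, some disjoint proper subtrees are \emph{postponed}, and the rest of $T$ is drawn on points in $Q$. The edge to each postponed subtree is represented by a \emph{thread}, which is a vertical segment from the parent down to the bottom side of $Q$. A thread meets the rest of the drawing only at this parent. The \emph{debt} is the sum of $f(T')$ over all postponed subtrees $T'$. A partial or complete drawing is \emph{from the ray} $\rho$ if it also contains an L-shaped edge that starts at the first point of $\rho$, follows $\rho$, ends at the root, and meets nothing else.

\begin{lemma}
\label{draw-lemma}
Let $T$ be a nonempty rooted tree and let $Q$ be a box.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $|Q|\geqslant s(T)$, then from every horizontal ray of $Q$ there is a partial drawing of $T$ in $Q$ with debt at most $d(T)$.
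\item If $|Q|\geqslant t(T)$, then for either vertical side of $Q$ there is a partial drawing of $T$ in $Q$ with debt at most $d(Y)+f(Z)$, such that the horizontal segment from the root to this side meets the drawing only at the root.
\item If $|Q|\geqslant f(T)$, then from every ray of $Q$ there is a complete drawing of $T$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|T|$, and prove the three statements in order.

\medskip\noindent{\bf Statement (a):}
After a reflection in a vertical line we may assume that the ray $\rho$ heads east. Sweep $Q$ from left to right by a vertical line. Let $U$ and $D$ be the swept boxes above and below $\rho$, and let $Q'$ be the box not yet swept. Stop as soon as
\[
|U|=f(X)+f(Y)+1\qquad\text{or}\qquad |D|=s(X)+1.
\]
This happens after at most $f(X)+f(Y)+s(X)+1$ points, so $|Q'|\geqslant s(Z)$. We distinguish two cases.

\smallskip\noindent{\em Case 1: $|U|=f(X)+f(Y)+1$.}
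Split $U$ into a lower box $U_1$ with $f(X)+1$ points and an upper box $U_2$ with $f(Y)$ points. Place the root at the rightmost point $p$ of $U_1$, and reach it from $\rho$ through its bottom port. By (c), draw $X$ from the left port in the part of $U_1$ to the left of $p$, and draw $Y$ from the top port in $U_2$. By (a), draw $Z$ partially from the right port in $Q'$. The debt is at most $d(Z)$.

\smallskip\noindent{\em Case 2: $|D|=s(X)+1$.}
Place the root at the rightmost point $p$ of $D$, and reach it from $\rho$ through its top port. Postpone $Y$ on a thread from the bottom port. By (a), draw $X$ partially from the left port in the part of $D$ to the left of $p$, and draw $Z$ partially from the right port in $Q'$. The debt is at most $d(X)+f(Y)+d(Z)$.

\smallskip
In both cases the boxes of the subtrees are disjoint, and an edge or thread at $p$ enters no such box except the one of its own subtree. The boxes with partial drawings extend to the bottom side of $Q$. So we have a partial drawing in $Q$ with debt at most $d(T)$.

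\medskip\noindent{\bf Statement (b):}
By symmetry consider the left side. Split $Q$ into a left box $Q_1$ with $f(X)+1$ points and a right box $Q_2$ with at least $s(Y)$ points. Place the root at the lowest point $p$ of $Q_1$. By (c), draw $X$ from the top port in the part of $Q_1$ above $p$. By (a), draw $Y$ partially from the right port in $Q_2$. Postpone $Z$ on a thread from the bottom port. These parts do not cross, the segment from $p$ to the left side is free, and the debt is at most $d(Y)+f(Z)$.

\medskip\noindent{\bf Statement (c):}
After a rotation we may assume that the ray $\rho$ heads south. We sweep $Q$ from top to bottom by a horizontal line $\ell$, and keep a partial drawing from $\rho$ above $\ell$ whose threads end on $\ell$. Until the root is placed, we treat the swept part of $\rho$ as a thread on which $T$ is postponed. Let $T_1,\dots,T_r$ be the subtrees on the threads, from left to right. The lines through the threads cut $Q$ into $r+1$ vertical strips. In every strip we keep a \emph{gap}, which is a box of the same width as the strip, possibly of height zero, with its bottom side on $\ell$.

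\begin{invariant*}
The gaps are disjoint from the drawing, and their vertical sides lie on threads or on the boundary of $Q$. Each of the two gaps next to the thread of $T_i$ has fewer than $t(T_i)$ points. The number of points of $Q$ that are in a gap or below $\ell$ is at least $\sum_{i} f(T_i)$.
\end{invariant*}

The invariant holds at the start, when $\ell$ is on the top side of $Q$ and both gaps have height zero. If $r=0$, then the drawing is complete. Otherwise the gaps contain at most $\sum_i(2t(T_i)-2)<\sum_i f(T_i)$ points, so there is a point of $Q$ below $\ell$. We move $\ell$ just past the highest such point, and extend all threads and gaps down to $\ell$. The point joins some gap $G$. The invariant still holds, unless now $|G|=t(T_i)$ for a subtree $T_i$ whose thread bounds $G$.

In that case we choose one such $T_i$, and apply (b) to $T_i$, to $G$, and to the side of $G$ on the thread of $T_i$. We shorten this thread to the height of the root of $T_i$ and join it horizontally to this root, which completes an L-shaped edge. The thread of $T_i$ is thereby replaced by the threads of the new partial drawing, and these end on $\ell$. We discard $G$ and the other gap next to the old thread. Every new strip within the union of their two strips gets a gap of height zero. All other gaps, and the threads that bound them, are unchanged.

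The first two parts of the invariant hold again. We have discarded at most $2t(T_i)-1$ points. By (b) and~\eqref{def-eq}, the debt of the new partial drawing is at most $f(T_i)-(2t(T_i)-1)$, so the third part holds as well. Every iteration sweeps one point, and hence the process ends with $r=0$.
\end{proof}

\subsection{Size Analysis}

Apply Lemma~\ref{draw-lemma}(c) to a box that contains $P$, and delete the edge along the ray. This gives $N(T)\leqslant f(T)$, so it remains to bound $f$. With $g=2s+d$, the definitions~\eqref{def-eq} yield
\begin{equation}
\label{rec-eq}
\begin{aligned}
f(T)&=2f(X)+g(Y)+f(Z)+1,\\
g(T)&=2f(X)+g(X)+3f(Y)+g(Z)+2.
\end{aligned}
\end{equation}

\begin{lemma}
\label{convex-lemma}
For all real numbers $0\leqslant x\leqslant y\leqslant z$,
\begin{align*}
2x^\alpha+\sqrt3\,y^\alpha+z^\alpha&\leqslant (x+y+z)^\alpha,\\
(2+\sqrt3)\,x^\alpha+3y^\alpha+\sqrt3\,z^\alpha&\leqslant \sqrt3\,(x+y+z)^\alpha.
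\end{align*}
\end{lemma}

\begin{proof}
By homogeneity we may assume that $x+y+z=1$. Then $(x,y,z)$ lies in the triangle with corners $(0,0,1)$, $(0,\frac12,\frac12)$, and $(\frac13,\frac13,\frac13)$. The left-hand sides are convex, so it suffices to check these corners. At the first two corners both inequalities are equalities, because $2^\alpha=1+\sqrt3$. At the third they state that $3+\sqrt3\leqslant 3^\alpha$ and $2+5/\sqrt3\leqslant 3^\alpha$. Both are true, since the left-hand sides are less than $4.89$ and $3^\alpha>4.91$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unordered-thr}]
Let $c=2/\sqrt3$. We show by induction on $n=|T|$ that $f(T)\leqslant cn^\alpha$ and $g(T)\leqslant \sqrt3\,cn^\alpha$. This is clear for $n=0$. For $n\geqslant 1$ we have $|X|+|Y|+|Z|=n-1$, so \eqref{rec-eq} and Lemma~\ref{convex-lemma} give
\[
f(T)\leqslant c(n-1)^\alpha+1\qquad\text{and}\qquad g(T)\leqslant \sqrt3\,c(n-1)^\alpha+2.
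\]
The claim follows from $c\geqslant1$, $\sqrt3\,c=2$, and $(n-1)^\alpha+1\leqslant n^\alpha$.
\end{proof}

A rooted tree is \emph{perfect ternary} if all its leaves have the same depth and all other vertices have three children. For such a tree of height $h$, the recurrence~\eqref{rec-eq} becomes $f_h=3f_{h-1}+g_{h-1}+1$ and $g_h=5f_{h-1}+2g_{h-1}+2$. The larger eigenvalue of this system is $(5+\sqrt{21})/2<3^{1.427}$, and the tree has at least $3^h$ vertices. This proves our last bound.

\begin{corollary}
Every perfect ternary tree $T$ with $n$ vertices satisfies $N(T)=O(n^{1.427})$.
\end{corollary}

\end{document}
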